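\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1}\par\noindent}{\hfill$\blacksquare$\par\medskip}

\newcommand{\Ii}{\mathbf{i}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\EXP}{\mathbf{EXP}}
\newcommand{\RE}{\mathbf{Re}\,}
\newcommand{\Tr}{\mathbf{Tr}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Smooth orbits of Hadamard matrices with a large defect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\D(H)$ be the largest dimension of a smooth orbit of dephased complex Hadamard matrices stemming from a complex Hadamard matrix $H$ of size $N$. It is bounded by the defect of $H$, which is of order $N^2$ for real Hadamard matrices and for Kronecker powers of a Fourier matrix. We prove that $\D(H)\le 2N\ln N$ for every real Hadamard matrix, and that $\D(H)\le 4N\ln N$ for every Kronecker power $F_p^{\otimes k}$ of a Fourier matrix of prime size. For each fixed $p$ this is optimal up to a constant factor. We also obtain a bound for an arbitrary Kronecker product of Fourier matrices, which improves on the defect by a power of $N$ for the Kronecker powers of every $F_n$. For two prime factors the answer is exact: $\D(F_p\otimes F_p)=(p-1)^2$, while the defect is $p+1$ times larger.
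\end{abstract}

{\bf MSC-class:}\ \ 05B20, 15B34, 14P05, 65T50

\section{Introduction}

An $N\times N$ matrix $H$ is a {\sl complex Hadamard matrix} if
\begin{equation}
  |H_{a,j}|=1 \quad\mbox{for all } a,j, \qquad HH^*=N\cdot I .
\end{equation}
Such matrices describe pairs of mutually unbiased bases, orthogonal pairs of maximal abelian $*$--subalgebras \cite{Po83,Ha96}, and the unitary preimages of the flat bistochastic matrix. Multiplying the rows and columns of $H$ by phases accounts for $2N-1$ trivial parameters. They are removed by {\sl dephasing}, that is by keeping the first row and the first column fixed. We are concerned with the parameters that remain.
\smallskip

\noindent{\bf (*)} {\sl Given a complex Hadamard matrix $H$, find the largest dimension $\D(H)$ of a smooth orbit (a manifold) of dephased complex Hadamard matrices stemming from $H$.}
\smallskip

Tadej and \.Zyczkowski \cite{TZ06,TZ08} bounded $\D(H)$ by the {\sl defect} $\dd(H)$, the dimension of the dephased solution space of the linearized equations. They showed that the bound is attained for the Fourier matrix of a prime power size,
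\begin{equation}\label{eq_TZ}
  \D(F_{p^k})=\dd(F_{p^k})=p^{k-1}\bigl((p-1)k-p\bigr)+1 ,
\end{equation}
and they proposed a study of the orbits stemming from tensor products of Fourier matrices. Barros e S\'a and Bengtsson \cite{BB13} found by computer that for $N\le100$ the defect of $F_N$ is not attained, unless $N$ is a prime power or $6$, and asked by how much it is missed. Hopkins and Nicoara \cite{HN26} have recently proved that $\D(F_N)<\dd(F_N)$ whenever $N$ is neither a prime power nor twice a prime.

The defect of $F_N$ is at most $N^{1+o(1)}$. The uncertainty in problem (*) is much greater for matrices whose defect is quadratic in $N$. A real Hadamard matrix has defect $(N-1)(N-2)/2$, while the orbits constructed for all such matrices of size $N\geq12$ have $N/2+1$ parameters \cite{Sz08}. A Kronecker product of Fourier matrices is the Fourier matrix $F_G$ of an abelian group $G$ of order $N$, and \cite{Ba13,Ta13,NW17}
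\begin{equation}\label{eq_defectG}
  \dd(F_G)=\sum_{x\in G}\frac{N}{\mathrm{ord}(x)}-(2N-1).
\end{equation}
For $F_p^{\otimes k}$ this equals $(N-1)(N/p-1)$, while Di\c t\u a's construction \cite{Di04} gives an orbit of dimension (\ref{eq_TZ}), which is of order $N\ln N$.

No further linear condition can narrow this gap, since Nicoara and White \cite{NW17} showed that the tangent vectors of analytic families through $F_G$ span the whole solution space of the linearized equations. Second order conditions were introduced in \cite{Ni11}, see also \cite{BB13}. They hold automatically for cyclic groups, but not for all abelian groups \cite{NW2}. We know of no published upper bound of order lower than $N^2$ for real Hadamard matrices or for the Kronecker powers of a Fourier matrix.

The main result of this work is that
\begin{align}
  \D(H)&\le 2N\ln N &&\mbox{for every real Hadamard matrix $H$},\label{eq_main1}\\
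  \D(F_p^{\otimes k})&\le 4N\ln N &&\mbox{for every prime $p$ and every $k\geq1$}.\label{eq_main2}
\end{align}
For a fixed $p$ the answer to problem (*) for $F_p^{\otimes k}$ is therefore of order exactly $N\ln N$. For the Sylvester matrices $F_2^{\otimes k}$ the upper and lower bounds differ asymptotically by a factor smaller than $3$. The orbits need not be affine or analytic: it is enough that they are of class $C^1$. For a general $F_G$ we obtain a weaker bound, which still saves a power of $N$ for the Kronecker powers of every $F_n$. For $F_p\otimes F_p$ we solve problem (*) completely.

We use only the conditions of first and second order, and we do not try to solve them. Instead we deduce from them a metric statement about a tangent space: if one row can be moved in $r$ orthonormal directions, then on average these directions move the remaining rows by a squared distance of order at least $r$. A trace formula turns this into a bound on the dimension, and the logarithm appears as the sum of $1/r$.

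Section \ref{sec_dir} contains the definitions and the second order equations. The trace formula is developed in Section \ref{sec_frames}. It is applied to real Hadamard matrices in Section \ref{sec_real} and to Kronecker products of Fourier matrices in Section \ref{sec_fourier}. In Section \ref{sec_max} we recall the lower bound and prove that it is exact for $F_p\otimes F_p$. Section \ref{sec_concl} lists what remains open.

Throughout, $N\geq2$. The $a$-th row of a matrix $R$ is denoted by $R_a$ and treated as a function of the column index. Such functions are multiplied entrywise, $\E$ is the average over the $N$ columns, and
\[
  \|f\|^2=\E|f|^2, \qquad \|R\|^2=\sum_a\|R_a\|^2 .
\]
The remaining symbols are collected in Appendix \ref{app_not}.

\section{Smooth orbits and their directions}\label{sec_dir}

\subsection{Definitions}

For a complex Hadamard matrix $H$ put
\[
  \mathcal Z(H)=\{R\in\R^{N\times N}:\ H\circ\EXP(\Ii R)\mbox{ is a complex Hadamard matrix}\}.
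\]
Let $\mathcal P$ be the $(2N-1)$--dimensional space of real matrices of the form $R_{a,j}=\alpha_a+\beta_j$. Clearly $\mathcal Z(H)+\mathcal P=\mathcal Z(H)$.

\begin{definition}
A {\bf smooth orbit} stemming from $H$ is a set $\{H\circ\EXP(\Ii R):R\in\mathcal F\}$, where $\mathcal F\subset\mathcal Z(H)$ is a $C^1$ submanifold of $\R^{N\times N}$ which contains $0$ and consists of matrices with zero first row and first column. The largest dimension of such a manifold is denoted by $\D(H)$.
\end{definition}

\begin{definition}
A real matrix $R$ is a {\bf direction} at $H$ if $R=\lim_n R^{(n)}/t_n$ for some $R^{(n)}\in\mathcal Z(H)$ and some positive $t_n\to0$. A {\bf space of directions} is a linear space all of whose elements are directions at $H$.
\end{definition}

If $\gamma$ is a $C^1$ curve in $\mathcal F$ with $\gamma(0)=0$ and $P\in\mathcal P$, then $\gamma(t)+tP\in\mathcal Z(H)$, so $\gamma'(0)+P$ is a direction. The tangent space of $\mathcal F$ at $0$ meets $\mathcal P$ only in $0$. Hence there is a space of directions $\mathcal L$ with
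\begin{equation}\label{eq_L}
  \dim\mathcal L=\D(H)+2N-1 .
\end{equation}
All our upper bounds are proved for an arbitrary space of directions.

\subsection{Equations of first and second order}

The following lemma is an instance of the second order conditions of \cite{Ni11,BB13,NW2}.

\begin{lemma}\label{lem_cycle}
Let $a_0,a_1,\ldots,a_e=a_0$ be row indices, with $a_{s+1}\neq a_s$, such that the function $\chi=H_{a_{s+1}}\overline{H_{a_s}}$ does not depend on $s$. Then every direction $R$ at $H$ satisfies
\[
  \E\bigl(\chi\,(R_{a_{s+1}}-R_{a_s})\bigr)=0 \ \mbox{ for each } s,
  \qquad
  \sum_{s=0}^{e-1}\E\bigl(\chi\,(R_{a_{s+1}}-R_{a_s})^2\bigr)=0 .
\]
\end{lemma}

\begin{proof}
Put $\delta_s=R^{(n)}_{a_{s+1}}-R^{(n)}_{a_s}$. Orthogonality of rows gives $\E\chi=0$ and $\E(\chi e^{\Ii\delta_s})=0$. Moreover $\sum_s\delta_s=0$. Therefore
\[
  \E\bigl(\chi\,(e^{\Ii\delta_s}-1)\bigr)=0,
  \qquad
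  \sum_s\E\bigl(\chi\,(e^{\Ii\delta_s}-1-\Ii\delta_s)\bigr)=0 .
\]
Divide these equations by $t_n$ and $t_n^2$ respectively, and let $n\to\infty$.
\end{proof}

\section{Row frames}\label{sec_frames}

In this section $\mathcal L$ is any linear space of real $N\times N$ matrices.

\begin{definition}
A {\bf frame at the row $i$} is a sequence $R^1,\ldots,R^r\in\mathcal L$ whose $i$-th rows $\phi_m=R^m_i$ are orthonormal, $\E(\phi_m\phi_{m'})=\delta_{m,m'}$.
\end{definition}

If all frames have a large total norm, then $\mathcal L$ has a small dimension.

\begin{lemma}\label{lem_trace}
Let $\nu_1,\ldots,\nu_N$ be positive numbers. Suppose that every frame $R^1,\ldots,R^r$, of any length $r$ and at any row, satisfies
\[
  \sum_{m=1}^r\|R^m\|^2\ \geq\ \nu_1+\ldots+\nu_r .
\]
Then $\dim\mathcal L\le N\sum_{m=1}^N 1/\nu_m$.
\end{lemma}

\begin{proof}
Let $\pi_i:\mathcal L\to\R^N$ be the map $R\mapsto R_i$, and take adjoints with respect to the norms fixed in the Introduction. Then $\sum_i\pi_i^*\pi_i$ is the identity on $\mathcal L$, so
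\begin{equation}\label{eq_trace}
  \dim\mathcal L=\sum_i\Tr\pi_i^*\pi_i .
\end{equation}
Fix $i$. Let $\lambda_1\geq\ldots\geq\lambda_h>0$ be the non--zero eigenvalues of $\pi_i^*\pi_i$, so that $h\le N$. Choose orthogonal eigenvectors $R^1,\ldots,R^h$ with $\|R^m\|^2=1/\lambda_m$. Their $i$-th rows are orthonormal, so each initial segment of this sequence is a frame. Hence
\[
  \Sigma_r:=\sum_{m=1}^r\Bigl(\frac1{\lambda_m}-\nu_m\Bigr)\geq0 \qquad\mbox{for } r=1,\ldots,h.
\]
Convexity of $t\mapsto1/t$ gives $1/\nu_m\geq\lambda_m+\lambda_m^2(1/\lambda_m-\nu_m)$. Summing by parts, with $\lambda_{h+1}=0$, we obtain
\[
  \sum_{m=1}^h\frac1{\nu_m}-\sum_{m=1}^h\lambda_m\ \geq\ \sum_{r=1}^h(\lambda_r^2-\lambda_{r+1}^2)\,\Sigma_r\ \geq\ 0 .
\]
Thus each of the $N$ terms in (\ref{eq_trace}) is at most $\sum_{m=1}^N1/\nu_m$.
\end{proof}

The last step is the usual inequality for weak majorization \cite{MO79}.

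Given a frame and a complex function $\psi$ of the column index, define the $r\times r$ matrix
\[
  M(\psi)_{m,m'}=\E(\psi\,\phi_m\phi_{m'}) .
\]
In particular $M(1)=I$ and $\|M(1)\|_F^2=r$, where $\|\cdot\|_F$ is the Frobenius norm. These matrices cannot all be small.

\begin{lemma}\label{lem_parseval}
Let the columns be split into $q$ classes of size $n=N/q$. Let $\psi_1,\ldots,\psi_q$ be an orthonormal basis of the space of complex functions which are constant on each class. Then
\[
  \sum_{s=1}^q\|M(\psi_s)\|_F^2\ \geq\ \frac{r^2}{n}.
\]
\end{lemma}

\begin{proof}
For a class $J$ let $K^J_{m,m'}=\frac1n\sum_{j\in J}\phi_m(j)\phi_{m'}(j)$. The matrix $K^J$ is positive semidefinite of rank at most $n$, and $\frac1q\sum_J\Tr K^J=r$. Since $M(\psi_s)=\frac1q\sum_J\psi_s(J)K^J$, the Parseval identity and the Cauchy--Schwarz inequality give
\[
  \sum_s\|M(\psi_s)\|_F^2=\frac1q\sum_J\|K^J\|_F^2
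  \ \geq\ \frac1q\sum_J\frac{(\Tr K^J)^2}{n}\ \geq\ \frac{r^2}{n}.
\]
\end{proof}

\section{Real Hadamard matrices}\label{sec_real}

\begin{theorem}\label{thm_real}
For every real Hadamard matrix $H$ of size $N$,
\begin{equation}\label{eq_real}
  \D(H)\ \le\ N\sum_{m=1}^N\frac{2}{m+1}-(2N-1)\ \le\ 2N\ln N .
\end{equation}
\end{theorem}

\begin{proof}
Let $\mathcal L$ be a space of directions and $R^1,\ldots,R^r$ a frame at the row $i$. For each row $a$ let $A_a:\R^r\to\R^N$ send the $m$-th standard basis vector to $R^m_a$. Here $\R^r$ has its standard norm and $\R^N$ has the norm $\|\cdot\|$. Thus $\Phi=A_i$ is an isometry and $\|A_a\|_F^2=\sum_m\|R^m_a\|^2$.

Fix $a\neq i$ and let $T$ be the operator of multiplication by the function $H_aH_i$, whose values are $\pm1$. As $H$ is real, Lemma \ref{lem_cycle} applies to the sequence $i,a,i$. It says that the quadratic form of $T$ vanishes on the linear space $\{R_i-R_a:R\in\mathcal L\}$. If $\Pi$ is the orthogonal projection onto this space, then by polarization
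\[
  \Pi T\Pi=0 .
\]
The range of $\Phi-A_a$ lies in the range of $\Pi$, so $B:=(I-\Pi)\Phi$ equals $(I-\Pi)A_a$. Consequently
\[
  M(H_aH_i)=\Phi^*T\Phi=\Phi^*\Pi T\Phi+B^*T\Phi=\Phi^*\Pi TB+B^*T\Phi .
\]
The operators $\Phi,\Pi,T$ are contractions, so
\[
  \|M(H_aH_i)\|_F\le2\|B\|_F\le2\|A_a\|_F .
\]

The $N$ functions $H_aH_i$ form an orthonormal basis, and the one with $a=i$ is the constant $1$. Lemma \ref{lem_parseval} with $n=1$ yields
\[
  \sum_{m=1}^r\|R^m\|^2=r+\sum_{a\neq i}\|A_a\|_F^2
  \ \geq\ r+\frac{r^2-r}{4}=\sum_{m=1}^r\frac{m+1}{2}.
\]
Lemma \ref{lem_trace} and (\ref{eq_L}) now give the first inequality in (\ref{eq_real}). The second one follows from $\sum_{m=1}^N\frac1{m+1}\le\ln(N+1)\le\ln N+\frac1N$ and $N\geq2$.
\end{proof}

\section{Kronecker products of Fourier matrices}\label{sec_fourier}

Let $G$ be an abelian group of order $N$. The rows of its Fourier matrix $F_G$ are indexed by $G$ and the columns by the dual group, both written additively. The row $a$ is the function $\chi_a$, where $\chi_a(j)$ is the value of the character $j$ at $a$. For $G=\Z_{n_1}\times\ldots\times\Z_{n_k}$ we get $F_G=F_{n_1}\otimes\ldots\otimes F_{n_k}$.

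\subsection{The main estimate}

\begin{theorem}\label{thm_fourier}
Let $p$ be a prime and $k\geq1$.
\begin{description}
\item[a)] For $N=p^k$,
\begin{equation}\label{eq_Fa}
  \D(F_p^{\otimes k})\ \le\ N\sum_{m=1}^N\frac{4}{m+3}-(2N-1)\ \le\ 4N\ln N .
\end{equation}
\item[b)] If an abelian group $G$ of order $N$ has a subgroup isomorphic to $\Z_p^k$, then
\begin{equation}\label{eq_Fb}
  \D(F_G)\ \le\ 3\,(1+k\ln p)\,\frac{N^2}{p^{k-1}} .
\end{equation}
\end{description}
\end{theorem}

Lemma \ref{lem_cycle} applies to the rows $a,a+x,a+2x,\ldots$ of $F_G$, with $\chi=\chi_x$. Hence every direction $R$ satisfies, for all $a\in G$,
\begin{align}
  \E\bigl(\chi_x(R_{a+x}-R_a)\bigr)&=0 &&\mbox{for all } x\in G,\label{eq_F1}\\
  \sum_{s=0}^{p-1}\E\bigl(\chi_x(R_{a+(s+1)x}-R_{a+sx})^2\bigr)&=0 &&\mbox{for all $x$ of order $p$}.\label{eq_F2}
\end{align}
Each quadratic equation now involves $p$ rows, so the projection argument of Section \ref{sec_real} is not available. We replace it with the following inequality. For a subgroup $\Gamma$ we write $\Gamma^*=\Gamma\setminus\{0\}$.

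\begin{lemma}\label{lem_key}
Let $\Gamma\cong\Z_p^k$ be a subgroup of $G$ and let $R$ be a direction at $F_G$. For every row $i$ and every column $j$,
\begin{equation}\label{eq_key}
\begin{split}
  \sum_{x\in\Gamma^*}\overline{\chi_x(j)}\,\E(\chi_xR_i^2)\ \le\ {}&
  2\,\RE\sum_{x\in\Gamma^*}\overline{\chi_x(j)}\,\E(\chi_xR_iR_{i+x})\\
  &+\kappa\sum_{x\in\Gamma^*}\|R_{i+x}\|^2
\end{split}
\end{equation}
holds with $\kappa=p-1$. If $\Gamma=G$, it also holds with $\kappa=2$.
\end{lemma}

The left hand side is real. For $\Gamma=G$ it equals $R_{i,j}^2-\|R_i\|^2$, so the lemma limits the size of a single entry of a direction.
\medskip

\begin{proof}
Equations (\ref{eq_F1}) and (\ref{eq_F2}) are preserved when $R_{a,l}$ is replaced with $R_{a+i,l+j}$, and we shall use no other property of $R$. So we may assume that $i=0$ and $j=0$.

By a {\sl line} we mean a subgroup $\ell\subset\Gamma$ of order $p$. The function $u_\ell=\sum_{x\in\ell}\chi_x$ takes only the values $0$ and $p$. Adding the equations (\ref{eq_F2}) with $a=0$ over $x\in\ell^*$ we get
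\[
  \sum_{a,b\in\ell}\E\bigl(\chi_{b-a}(R_b-R_a)^2\bigr)=0 ,
\]
which after expanding the square reads
\[
  \sum_{a\in\ell}\E(u_\ell R_a^2)=\Bigl\|\sum_{a\in\ell}\chi_aR_a\Bigr\|^2 .
\]
Separate the terms with $a=0$ on both sides:
\begin{equation}\label{eq_line}
  \sum_{x\in\ell^*}\E(\chi_xR_0^2)=2\,\RE\sum_{a\in\ell^*}\E(\chi_aR_0R_a)+\Delta_\ell ,
\end{equation}
where
\[
  \Delta_\ell=\Bigl\|\sum_{a\in\ell^*}\chi_aR_a\Bigr\|^2-\sum_{a\in\ell^*}\E(u_\ell R_a^2).
\]
The sets $\ell^*$ partition $\Gamma^*$. Summing (\ref{eq_line}) over all lines, we see that it remains to prove
\begin{equation}\label{eq_Delta}
  \sum_\ell\Delta_\ell\ \le\ \kappa\sum_{a\in\Gamma^*}\|R_a\|^2 .
\end{equation}
For $\kappa=p-1$ this follows from $u_\ell\geq0$ and the Cauchy--Schwarz inequality.

Now let $\Gamma=G$. Expand
\[
  \chi_aR_a=\sum_{b\in G}S_{a,b}\,\chi_b, \qquad S_{a,b}=\E(\chi_{a-b}R_a).
\]
Then $\|R_a\|^2=\sum_b|S_{a,b}|^2$, and (\ref{eq_F1}) with $x=a-b$ shows that
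\begin{equation}\label{eq_slide}
  S_{a+t(b-a),\,b+t(b-a)}=S_{a,b}\qquad\mbox{for all } t\in\Z_p .
\end{equation}
By orthogonality of characters $\Delta_\ell=\sum_C\Delta_{\ell,C}$, where $C$ runs over the cosets of $\ell$ in $G$ and
\[
  \Delta_{\ell,C}=\sum_{b\in C}\Bigl|\sum_{a\in\ell^*}S_{a,b}\Bigr|^2
                 -\sum_{a\in\ell^*}\Bigl|\sum_{b\in C}S_{a,b}\Bigr|^2 .
\]

Consider first $C=\ell$. For distinct $a,b\in\ell$, (\ref{eq_slide}) gives $S_{a,b}=\sigma(b-a)$, where $\sigma(x)=S_{0,x}$. Since $R$ is real, $\sigma(-x)=\overline{\sigma(x)}$, and the numbers $S_{b,b}$ and $\tau=\sum_{x\in\ell^*}\sigma(x)$ are real. Therefore
\begin{align*}
  \Delta_{\ell,\ell}
  &=\tau^2+\sum_{b\in\ell^*}\Bigl(|S_{b,b}+\tau-\sigma(b)|^2-(S_{b,b}+\tau)^2\Bigr)\\
  &=-\tau^2+\sum_{b\in\ell^*}\Bigl(|\sigma(b)|^2-2S_{b,b}\,\RE\sigma(b)\Bigr)\\
  &\le\sum_{b\in\ell^*}\bigl(S_{b,b}^2+2|S_{b,0}|^2\bigr)
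  \ \le\ 2\sum_{a\in\ell^*,\ b\in\ell}|S_{a,b}|^2 .
\end{align*}

If $C\neq\ell$, then $\ell\cup C$ spans a two--dimensional subspace $V$ of $\Z_p^k$. For each such $V$, Lemma \ref{lem_plane} in Appendix \ref{app_plane} deduces from (\ref{eq_slide}) that
\[
  \sum_{\ell\subset V}\ \sum_{C\subset V,\ C\neq\ell}\Delta_{\ell,C}
  \ \le\ 2\sum_{(a,b)\ \mathrm{basis\ of}\ V}|S_{a,b}|^2 .
\]
Every pair $(a,b)$ with $a\neq0$ either lies on exactly one line or is a basis of exactly one $V$. Adding all these inequalities gives (\ref{eq_Delta}) with $\kappa=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_fourier}]
Let $\mathcal L$ be a space of directions at $F_G$, and let $R^1,\ldots,R^r$ be a frame at the row $i$, with $\phi_m=R^m_i$. Define $y,z\geq0$ by
\[
  y^2=\sum_{x\in\Gamma^*}\|M(\chi_x)\|_F^2,
  \qquad
  z^2=\sum_{x\in\Gamma^*}\sum_{m=1}^r\|R^m_{i+x}\|^2 .
\]
For each column $j$ apply (\ref{eq_key}), at the position $(i,j)$, to the direction
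\[
  R=\sum_{m=1}^r\phi_m(j)\,R^m\in\mathcal L ,
\]
and average the resulting inequalities over $j$. The left hand side averages to $y^2$. The last term averages to $\kappa z^2$, because the $\phi_m$ are orthonormal. The remaining term averages to
\[
  2\,\RE\sum_{x\in\Gamma^*}\sum_{m,m'}\overline{M(\chi_x)_{m,m'}}\ \E\bigl(\phi_m\,\chi_xR^{m'}_{i+x}\bigr).
\]
By Bessel's inequality $\sum_m|\E(\phi_m\chi_xR^{m'}_{i+x})|^2\le\|R^{m'}_{i+x}\|^2$, so this expression is at most $2yz$. Hence $y^2\le2yz+\kappa z^2$, that is
\begin{equation}\label{eq_yz}
  y^2\le\bigl(1+\sqrt{1+\kappa}\,\bigr)^2z^2 .
\end{equation}
The functions $\chi_x$, $x\in\Gamma$, form an orthonormal basis of the functions constant on the cosets of the annihilator of $\Gamma$. These cosets have size $n=N/p^k$. By Lemma \ref{lem_parseval} and the definition of $z$,
\begin{equation}\label{eq_two}
  r+y^2\geq\frac{r^2}{n},
  \qquad
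  \sum_{m=1}^r\|R^m\|^2\geq r+z^2 .
\end{equation}

{\bf a)} Take $\Gamma=G$, so that $n=1$, and $\kappa=2$. Then (\ref{eq_yz}) gives $y^2\le8z^2$, and by (\ref{eq_two})
\[
  \sum_{m=1}^r\|R^m\|^2\geq r+\frac{r^2-r}{8}=\sum_{m=1}^r\frac{m+3}{4}.
\]
Lemma \ref{lem_trace} and (\ref{eq_L}) give the first inequality in (\ref{eq_Fa}). The second one follows from $\sum_{m=1}^N\frac1{m+3}\le\ln(1+N/3)\le\ln N$.

{\bf b)} Take $\kappa=p-1$. As $(1+\sqrt p)^2\le3p$, we get
\[
  \sum_{m=1}^r\|R^m\|^2\ \geq\ \frac{r+y^2}{3p}\ \geq\ \frac{r\max(1,r/n)}{3p}
  \ \geq\ \sum_{m=1}^r\frac{\max(1,m/n)}{3p}.
\]
By Lemma \ref{lem_trace},
\[
  \dim\mathcal L\le3pN\sum_{m=1}^N\min(1,n/m)\le3pNn\bigl(1+\ln(N/n)\bigr),
\]
which implies (\ref{eq_Fb}).
\end{proof}

\subsection{Particular cases}

The lower bounds below come from Lemma \ref{lem_lower} in the next section.
\medskip

\noindent{\bf i)} Sylvester matrices. For $N=2^k$, Theorem \ref{thm_real} gives
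\[
  \tfrac12N\log_2N-N+1\ \le\ \D(F_2^{\otimes k})\ \le\ 2N\ln N .
\]
The ratio of the two sides tends to $4\ln2<2.78$. Some values are compared with the defect in Table \ref{tab}.

\begin{table}[ht]
\caption{Bounds for $\D(F_2^{\otimes k})$, where $N=2^k$. The last two rows are valid for every real Hadamard matrix of size $N$.}\label{tab}
\smallskip\centering
{\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||r|r|r|r|r|r|}
\hline
$N$ & 16 & 32 & 64 & 128 & 256 & 1024\\ \hline\hline
known orbit & 17 & 49 & 129 & 321 & 769 & 4097\\ \hline
Theorem \ref{thm_real} & 47 & 134 & 354 & 881 & 2114 & 11285\\ \hline
defect & 105 & 465 & 1953 & 8001 & 32385 & 522753\\ \hline
\end{tabular}}
\end{table}

\noindent{\bf ii)} Powers of $F_p$. For a fixed prime $p$ and $k\to\infty$,
\[
  \Bigl(\frac{p-1}{p\ln p}-o(1)\Bigr)N\ln N\ \le\ \D(F_p^{\otimes k})\ \le\ 4N\ln N .
\]
So $\D(F_p^{\otimes k})$ has the same order as $\D(F_{p^k})$, although the two defects differ by a factor of order $N/\ln N$.
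\medskip

\noindent{\bf iii)} Powers of an arbitrary $F_n$. If a prime $p$ divides $n$ and $N=n^k$, then (\ref{eq_Fb}) gives
\[
  \D(F_n^{\otimes k})\le3p\,(1+\ln N)\,N^{2-\ln p/\ln n},
\]
whereas $\dd(F_n^{\otimes k})>N^2/n-2N$ by (\ref{eq_defectG}). The exponent is $3/2$ for $n=4$, and it is smaller than $1.39$ for $n=6$, $p=3$.

\section{The largest orbits stemming from $F_p\otimes F_p$}\label{sec_max}

Here we index both the rows and the columns of $F_p^{\otimes k}$ by $\Z_p^k$, so that the entries are $\omega^{a\cdot j}$ with $\omega=e^{2\pi\Ii/p}$. A real matrix $R$ has a unique expansion
\begin{equation}\label{eq_expand}
  R_{a,j}=\sum_{x,y\in\Z_p^k}\rho(x,y)\,\omega^{x\cdot j+y\cdot a},
  \qquad \rho(-x,-y)=\overline{\rho(x,y)} .
\end{equation}
We first recall the known lower bound, obtained by iterating the construction of \cite{Di04}.

\begin{lemma}\label{lem_lower}
$\D(F_p^{\otimes k})\geq p^{k-1}\bigl((p-1)k-p\bigr)+1$.
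\end{lemma}

\begin{proof}
Let $\mathcal L$ consist of the matrices
\[
  R_{a,j}=\sum_{t=0}^k\theta_t(a_1,\ldots,a_t;\,j_{t+1},\ldots,j_k)
\]
with arbitrary real functions $\theta_t$. If $t$ is the first position at which $a$ and $b$ differ, then $R_a-R_b$ does not depend on $j_t$. Summation over $j_t$ shows that the rows $a$ and $b$ of $F_p^{\otimes k}\circ\EXP(\Ii R)$ are orthogonal. Thus $\mathcal P\subset\mathcal L\subset\mathcal Z(F_p^{\otimes k})$.

The dimension of $\mathcal L$ is the number of pairs $(x,y)$ such that, for some $t$, the vector $y$ is supported on $\{1,\ldots,t\}$ and $x$ on $\{t+1,\ldots,k\}$. There are $N$ such pairs with $y=0$, and $(p-1)p^{k-1}$ for each of the $k$ possible last non--zero positions of $y$. Dephasing removes $2N-1$ dimensions.
\end{proof}

For $k=2$ this orbit has the largest possible dimension.

\begin{theorem}\label{thm_two}
For every prime $p$,
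\[
  \D(F_p\otimes F_p)=(p-1)^2=\frac{\dd(F_p\otimes F_p)}{p+1}.
\]
\end{theorem}

\begin{proof}
The value of the defect follows from (\ref{eq_defectG}), and the lower bound from Lemma \ref{lem_lower}. For the upper bound let $\mathcal L$ be a space of directions and expand $R\in\mathcal L$ as in (\ref{eq_expand}). Equation (\ref{eq_F1}) says that $\rho(x,y)=0$ unless $x\cdot y=0$. Write (\ref{eq_F2}) for the step $-u\neq0$ and take the coefficient of $\omega^{v\cdot a}$, where $u\cdot v=0$. This gives
\begin{equation}\label{eq_conv}
  \sum_{x+x'=u,\ y+y'=v}\rho(x,y)\,\rho(x',y')\,|1-\omega^{y\cdot u}|^2=0 .
\end{equation}

For $x=(x_1,x_2)$ put $\tilde x=(-x_2,x_1)$, so that $\tilde x\cdot x'=\det(x,x')$. If $x,y\neq0$ and $x\cdot y=0$, then $y=\mu\tilde x$ for a unique $\mu\in\Z_p\setminus\{0\}$.

Fix $\mu\neq0$ and take $v=\mu\tilde u$ in (\ref{eq_conv}). In a non--zero term we have $x\cdot y=x'\cdot y'=0$ and
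\[
  y\cdot x'=y\cdot u\neq0,\qquad y'\cdot x=y'\cdot u=-y\cdot u\neq0 .
\]
So $x$ and $x'$ are linearly independent, and $y=\alpha\tilde x$, $y'=\alpha'\tilde x'$ for some $\alpha,\alpha'$. The relation $y+y'=\mu(\tilde x+\tilde x')$ forces $\alpha=\alpha'=\mu$. Hence these equations involve only the function $\rho_\mu(x)=\rho(x,\mu\tilde x)$, $x\neq0$. Using the symmetry between $x$ and $x'$ we can write them as
\begin{equation}\label{eq_mu}
  \sum_{x+x'=u}\rho_\mu(x)\rho_\mu(x')\bigl(1-\omega^{\mu\det(x,x')}\bigr)=0 .
\end{equation}
Equation (\ref{eq_mu}) holds whatever real value we assign to $\rho_\mu(0)$, and it holds for $u=0$ as well.

Consider the real function $f(w)=\sum_x\rho_\mu(x)\omega^{x\cdot w}$ on $\Z_p^2$. Multiplying (\ref{eq_mu}) by $\omega^{u\cdot w}$ and summing over $u$ we find
\[
  f(w)^2=\sum_{x,x'}\omega^{\mu\det(x,x')}\,\bigl(\rho_\mu(x)\omega^{x\cdot w}\bigr)\bigl(\rho_\mu(x')\omega^{x'\cdot w}\bigr).
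\]
The matrix $[\omega^{\mu\det(x,x')}]$ is a complex Hadamard matrix of size $p^2$, so its operator norm is $p$. Therefore
\begin{equation}\label{eq_sup}
  f(w)^2\le p\sum_x|\rho_\mu(x)|^2=p\,\|f\|^2 \qquad\mbox{for all } w .
\end{equation}

As $R$ runs over $\mathcal L$ and $\rho_\mu(0)$ over $\R$, the functions $f$ form a linear space $\mathcal E_\mu$ which contains the constants. We bound its dimension by the classical argument of Grothendieck, see \cite[Theorem 5.2]{Ru91}. Let $g_1,\ldots,g_d$ be an orthonormal basis of $\mathcal E_\mu$. Inequality (\ref{eq_sup}) for $f=\sum_mg_m(w)g_m$ gives $\sum_mg_m(w)^2\le p$, and averaging over $w$ gives $d\le p$.

It follows that the linear map $R\mapsto(\rho_\mu(x))_{x\neq0}$ has rank at most $p-1$ on $\mathcal L$. There are $p-1$ values of $\mu$. If all these maps vanish at $R$, then $\rho(x,y)=0$ whenever $x,y\neq0$, so $R\in\mathcal P$. Hence $\dim\mathcal L\le(p-1)^2+2N-1$, and (\ref{eq_L}) completes the proof.
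\end{proof}

\section{Conclusions}\label{sec_concl}

For real Hadamard matrices and for the matrices $F_p^{\otimes k}$ the linearized equations leave room for a number of parameters quadratic in $N$. We have shown that a smooth orbit can use only $O(N\ln N)$ of them. For $F_p^{\otimes k}$ with $p$ fixed this solves problem (*) up to a constant factor, and for $F_p\otimes F_p$ we have solved it exactly.

We have not found the exact value of $\D(F_p^{\otimes k})$ for $k\geq3$. We conjecture that it equals $\dd(F_{p^k})$, as it does for $k\le2$. There is a discrete analogue. Blokhuis, Brouwer and G\"uven \cite{BBG14} proved that the largest set of pairwise non--opposite point--hyperplane flags in $\Z_p^k$ has $1+2p+\ldots+(k-1)p^{k-2}$ elements. Each flag corresponds to $(p-1)^2$ pairs of non--zero vectors $x,y$ with $x\cdot y=0$, and the resulting number of pairs is precisely (\ref{eq_TZ}).

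Two further limitations should be stated. First, our bounds concern orbits which are smooth at $H$, as in \cite{TZ08,BB13,HN26}. They do not bound the dimension of a branch of the set of Hadamard matrices which is singular at $H$. Second, for groups other than $\Z_p^k$ we do not expect (\ref{eq_Fb}) to be sharp. We do not know whether $\D(H)=O(N\ln N)$ holds for all complex Hadamard matrices. Such a bound would remove the first limitation too, since a real algebraic set contains a manifold of its full dimension.

\appendix

\section{Notation}\label{app_not}

\begin{description}
\item[$A\circ B$, $\EXP(A)$] the entrywise product and the entrywise exponential
\item[$\Ii$, $\omega$] the imaginary unit and $e^{2\pi\Ii/p}$
\item[$F_n$] the Fourier matrix with unimodular entries $e^{2\pi\Ii aj/n}$, where $a,j\in\Z_n$
\item[$\|A\|_F$] the Frobenius norm $(\Tr A^*A)^{1/2}$ of a matrix or of a map between inner product spaces
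\item[$\dd(H)$] the defect, equal to the dimension of the space of real $R$ satisfying $\E\bigl(H_a\overline{H_b}(R_a-R_b)\bigr)=0$ for all $a,b$, minus $2N-1$
\item[$\Gamma^*$, $\ell^*$] the set of non--zero elements of a group $\Gamma$ or of a line $\ell$
\end{description}

\section{An inequality for the bases of a plane}\label{app_plane}

Let $\mathcal B$ be the set of ordered bases $(a,b)$ of $\Z_p^2$. For a complex function $S$ on $\mathcal B$ put
\[
  X(S)=\sum_\ell\sum_{b\notin\ell}\Bigl|\sum_{a\in\ell^*}S_{a,b}\Bigr|^2,
  \qquad
  Y(S)=\sum_\ell\sum_{a\in\ell^*}\sum_{C\neq\ell}\Bigl|\sum_{b\in C}S_{a,b}\Bigr|^2,
\]
where $\ell$ runs over the lines through $0$ and $C$ over the cosets of $\ell$. Put also $Q(S)=\sum_{(a,b)\in\mathcal B}|S_{a,b}|^2$.

\begin{lemma}\label{lem_plane}
If $S$ satisfies (\ref{eq_slide}), then $X(S)-Y(S)\le2\,Q(S)$.
\end{lemma}

\begin{proof}
Write $S=c+S'$, where $c$ is constant and $S'$ has sum zero. The inner sums in $X$ run over the classes of a partition of $\mathcal B$ into sets of size $p-1$. Those in $Y$ run over the classes of a partition into sets of size $p$. Hence
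\[
  X(S)=(p-1)|\mathcal B||c|^2+X(S'),\qquad Y(S)\geq p\,|\mathcal B||c|^2,\qquad Q(S')\le Q(S).
\]
It is thus enough to prove that $X(S')\le2Q(S')$.

The map $(a,b)\mapsto(x,m)=(b-a,\ \det(a,b))$ sends $\mathcal B$ onto the set of pairs with $x\neq0$ and $m\neq0$. Its fibres are the $p$--element sets $\{(a+tx,b+tx):t\in\Z_p\}$. By (\ref{eq_slide}) we can therefore write $S'_{a,b}=f(x,m)$. Extend $f$ by zero to $\Z_p^2\times\Z_p$. Then $\sum f=0$ and $Q(S')=p\sum|f|^2$. Expanding the squares,
\[
  X(S')=Q(S')+\sum_{t\neq0,1}\ \sum_{(a,b)\in\mathcal B}\overline{S'_{a,b}}\,S'_{ta,b}.
\]
The basis $(ta,b)$ is sent to $(x',m')=(b-ta,\ tm)$, and
\[
  \det(x,x')=(t-1)m=m'-m .
\]
Conversely, let $m,m'$ be distinct and non--zero, and let $\det(x,x')=m'-m$. Then $(x,m,x',m')$ comes from exactly one triple $(t,a,b)$, namely $t=m'/m$, $a=(x-x')/(t-1)$, $b=a+x$. It follows that $X(S')=Q(S')+W_1-W_2$, where
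\begin{align*}
  W_1&=\sum_{\det(x,x')=m'-m}\overline{f(x,m)}\,f(x',m'),\\
  W_2&=\sum_m\ \sum_{\det(x,x')=0}\overline{f(x,m)}\,f(x',m)
      =\sum_m\sum_\ell\Bigl|\sum_{x\in\ell^*}f(x,m)\Bigr|^2\geq0 .
\end{align*}
To estimate $W_1$ put $f_s(x)=\sum_mf(x,m)\omega^{-sm}$ for $s\in\Z_p$. Then
\[
  W_1=\frac1p\sum_{s\in\Z_p}\ \sum_{x,x'}\omega^{s\det(x,x')}\,\overline{f_s(x)}\,f_s(x') .
\]
The term with $s=0$ vanishes, because $\sum f=0$. For $s\neq0$ the matrix $[\omega^{s\det(x,x')}]$ has operator norm $p$. Hence
\[
  W_1\le\sum_s\sum_x|f_s(x)|^2=p\sum|f|^2=Q(S'),
\]
and so $X(S')\le2Q(S')$.
\end{proof}

\end{document}
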